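\documentclass[onecolumn,10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bff}{\mathbf{f}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Clifford MSR Codes and the Optimal Sub-packetization Exponent of Direct Cooperative Repair with $k+1$ Helper Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how small the sub-packetization of an $(n,k)$ MDS code can be if any $h$ failed nodes are to be repaired cooperatively, with optimal bandwidth, from $d=k+1$ helper nodes. The best published value for general parameters is $(h+1)2^{\lceil n/2\rceil}$. Using a Clifford algebra, we construct explicit codes with sub-packetization $(h+1)2^{\lfloor (k-h)/2\rfloor}$ over fields of size $O(n^2)$, for all $k>h$ and every length $n\ge k+h+1$. We then prove that for $h\ge2$ this value is optimal up to a factor $\sqrt{4(k-h)+9}$ among direct repair schemes, in two settings. A scheme is direct if each new node decodes the messages that the other failed nodes would have sent it as helpers and forwards them. The lower bound holds at every length if the messages depend on the failure pattern only through the position of the new node in it, as in the schemes of Ye and of Zhang, Li and Hu. For sufficiently long codes it holds for all direct schemes. In both settings the optimal exponent is therefore $(k-h)/2$.
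\end{abstract}

\begin{IEEEkeywords}
Cooperative repair, MDS codes, sub-packetization, Clifford algebra, lower bound.
\end{IEEEkeywords}

\section{Introduction}

A distributed storage system that uses an $(n,k)$ maximum distance separable (MDS) code keeps $N$ symbols on each of $n$ nodes, and any $k$ nodes determine the file. The number $N$ is the \textit{sub-packetization}. Dimakis \textit{et al.} \cite{Dimakis} showed that a lost node can be rebuilt with much less traffic than the whole file. MDS codes that need the least possible traffic are called minimum storage regenerating (MSR) codes.

When $h$ nodes are rebuilt together, the cooperative model \cite{Hu,Shum} lets the $h$ new nodes work in two phases.
\begin{enumerate}
\item \textbf{Download phase:} every new node receives symbols from $d$ surviving nodes, called helpers.
\item \textbf{Cooperative phase:} every new node sends symbols to each of the other new nodes.
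\end{enumerate}
The total traffic is at least $h(d+h-1)N/(d-k+h)$ \cite{Shum,YeBarg}. This paper concerns $d=k+1$, the smallest number of helpers for which the problem is not solved by sharing the space among copies of a scalar MDS code. The bound then reads
\begin{equation}\label{eq:cutset}
\gamma\ \ge\ h(k+h)\beta,\qquad \beta=\frac{N}{h+1},
\end{equation}
and it is met when every link carries $\beta$ symbols.

Most work on codes meeting \eqref{eq:cutset} has aimed at reducing $N$. The first constructions for all parameters, by Ye and Barg \cite{YeBarg} and by Zhang, Zhang and Wang \cite{ZZW}, have $N=(h+1)^{\binom nh}$ when $d=k+1$. Ye \cite{Ye} reached $(h+1)2^n$ by pairing the symbols of $h+1$ instances of a Hadamard MSR code. Liu, Cai and Tang \cite{LCT} used Hamming codes to replace the factor $h+1$ by its odd part. Zhang, Li and Hu \cite{ZLH} halved the exponent and obtained $(h+1)2^{\lceil n/2\rceil}$. For $k\le h+2$, the product-matrix codes of Zhang and Zhang \cite{ZZ} attain the trivial minimum $N=h+1$. Cooperative codes with the additional property of optimal access are studied in \cite{ZX,ZXL}.

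Much less has been published on lower bounds, which Ye and Barg asked for in \cite{YeBarg}. The bounds of Wang, Zhang and Hu \cite{WZH} for multiple failures assume optimal access. The exponential bound of Alrabiah and Guruswami \cite{AG} is for a single failure, and it does not match the known constructions.

We give a better construction, and we prove that its exponent is the limit of the repair method used in \cite{YeBarg,Ye,LCT,ZLH,ZZ}. In that method a new node decodes, from its downloads, the messages that all other nodes would have sent it, and it returns to each failed node that node's own message. We call such schemes \textit{direct}. A direct scheme is \textit{positional} if the messages for a new node depend on the other failures only through the position of that node in the list of failed nodes. The schemes in \cite{Ye,ZLH,ZZ} are positional. Our results are the following.
\begin{itemize}
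\item For all $1\le h<k$ and $n\ge k+h+1$ there is an explicit code with a positional scheme and
\[
N=(h+1)2^{\lfloor (k-h)/2\rfloor}
\]
over a field of size $O(n^2)$ (Theorem \ref{thm:code}). This value does not depend on $n$, and it is at least $2^{h+1}$ times smaller than that of \cite{ZLH}.
\item For $2\le h<k$, every linear code with a positional scheme, of any length and over any field, satisfies
\begin{equation}\label{eq:lower}
N\ \ge\ \frac{(h+1)2^{(k-h)/2}}{\sqrt{4(k-h)+9}}
\end{equation}
(Theorem \ref{thm:positional}).
\item If $n$ is large enough in terms of $k$ and $h$, then \eqref{eq:lower} holds for every direct scheme (Theorem \ref{thm:long}).
\end{itemize}
Table \ref{tab:compare} compares the parameters. The construction is an improvement without any condition on the class of schemes. The lower bound does carry a condition: we do not prove it for schemes that are not direct, or for short codes whose direct schemes are not positional.

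\begin{table}[h]
\begin{center}
\caption{Sub-packetization for optimal cooperative repair of $h$ nodes with $d=k+1$}\label{tab:compare}
\renewcommand\arraystretch{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
 & sub-packetization $N$ & range & $(n,k,h)=(14,10,3)$\\
\hline
Ye and Barg \cite{YeBarg}, Zhang \textit{et al.} \cite{ZZW} & $(h+1)^{\binom nh}$ & all & $4^{364}$\\
\hline
Ye \cite{Ye} & $(h+1)2^n$ & all & $65536$\\
\hline
Liu \textit{et al.} \cite{LCT} & (odd part of $h+1$)$\,\cdot\,2^n$ & all & $16384$\\
\hline
Zhang \textit{et al.} \cite{ZLH} & $(h+1)2^{\lceil n/2\rceil}$ & all & $512$\\
\hline
Zhang and Zhang \cite{ZZ} & $h+1$ & $k\le h+2$ & not applicable\\
\hline
Theorem \ref{thm:code} & $(h+1)2^{\lfloor (k-h)/2\rfloor}$ & $k>h$ & $32$\\
\hline
\end{tabular}
\end{center}
\end{table}

Several earlier ideas are used. Our helpers add symbols from different instances of a code, as in \cite{Ye}, and their messages are values of one polynomial, as in \cite{ZZ}. Multilinear algebra was applied to MSR codes in \cite{DW}. For the lower bound we follow \cite{TWB} in passing to subspaces of a single node, and we follow \cite{GTC,AG} in counting the linear maps that preserve those subspaces. The new ingredients are a Dirac-type parity check in the construction, and a proof that cooperative repair makes the count double, up to a small error, for each node.

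Section \ref{sec:prelim} collects the tools, and Section \ref{sec:principle} defines direct schemes and derives their basic properties. Section \ref{sec:code} presents the codes. Sections \ref{sec:positional} and \ref{sec:long} prove the lower bound for positional schemes and for long codes, respectively. Section \ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

The following notation is used throughout.
\begin{itemize}
\item $\F$ is a field, and $\F_q$ is the field with $q$ elements.
\item $[a,b)$ and $[a,b]$ are the sets of integers $x$ with $a\le x<b$ and $a\le x\le b$, respectively.
\item For a set $T$ we abbreviate $T\setminus\{i\}$ to $T-i$.
\item $[x^t]F$ is the coefficient of $x^t$ in a polynomial $F$. The coefficients may be vectors.
\end{itemize}

\subsection{MDS array codes}

A linear $(n,k)$ MDS code with sub-packetization $N$ is a subspace $\cC\subseteq(\F^N)^n$ whose projection onto any $k$ of the $n$ blocks is bijective. Node $j\in[0,n)$ stores the block $\bff_j$ of a codeword.

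Let $\cC^*$ be the space of linear functionals on $\cC$. Let $V_j\subseteq\cC^*$ consist of the functionals that depend only on $\bff_j$, and put $V_T=\sum_{j\in T}V_j$. The MDS property says that $\dim V_j=N$ and that $\cC^*=\bigoplus_{j\in K}V_j$ for every $k$-set $K$. Hence, for a $(k-1)$-set $T$ and a node $p\notin T$, there is a projection
\[
\pi_T^p:\cC^*\to V_p\quad\text{with kernel }V_T ,
\]
and it maps $V_j$ isomorphically onto $V_p$ for every $j\notin T$. Note also that the value of a functional is determined by the values of other functionals exactly when it lies in their span.

\subsection{Clifford matrices}

Let $\mu\ge1$, and let $\Lambda$ be the vector space with basis $\mathbf e_a$, $a=(a_0,\dots,a_{\mu-1})\in\{0,1\}^\mu$. Let $\Lambda_0$ and $\Lambda_1$ be spanned by the $\mathbf e_a$ with $a$ of even and of odd weight, respectively. Each has dimension $2^{\mu-1}$. For $c\in[0,\mu)$, write $a^c$ for $a$ with the bit $a_c$ flipped, and define
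\[
X_c\mathbf e_a=(1-a_c)(-1)^{a_0+\dots+a_{c-1}}\mathbf e_{a^c},\qquad
Y_c\mathbf e_a=a_c(-1)^{a_0+\dots+a_{c-1}}\mathbf e_{a^c}.
\]
Each of these maps sends $\Lambda_0$ into $\Lambda_1$ and $\Lambda_1$ into $\Lambda_0$. They are the classical generators of a Clifford algebra acting on spinors \cite{Chevalley}, and over every field they satisfy
\begin{equation}\label{eq:car}
X_c^2=Y_c^2=0,\qquad X_cX_{c'}+X_{c'}X_c=Y_cY_{c'}+Y_{c'}Y_c=0,\qquad X_cY_{c'}+Y_{c'}X_c=\delta_{cc'}I .
\end{equation}
Indeed, if $c<c'$, then flipping bit $c$ changes the sign attached to $c'$, while flipping bit $c'$ leaves the sign attached to $c$ alone. If $c=c'$, then one of $X_cY_c$ and $Y_cX_c$ fixes $\mathbf e_a$ and the other annihilates it.

\subsection{Pairs of subspaces}

The next lemma is a standard application of the exterior algebra method of Lov\'asz \cite{Lovasz}.

\begin{Lemma}\label{lem:skew}
Let $A_1,\dots,A_M$ and $B_1,\dots,B_M$ be subspaces of a space $L$, with all $A_a$ of the same dimension. If $A_a+B_a=L$ for all $a$, and $A_a+B_b\ne L$ for all $a<b$, then $M\le2^{\dim L}$.
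\end{Lemma}

\begin{proof}
Choose a complement $B'_b\subseteq B_b$ of $A_b$. Let $\alpha_a$ and $\eta_b$ be the wedge products of bases of $A_a$ and $B'_b$. Then $\alpha_b\wedge\eta_b\ne0$, and $\alpha_a\wedge\eta_b=0$ for $a<b$. So $\alpha_b$ is not in the span of $\alpha_1,\dots,\alpha_{b-1}$. Thus the $\alpha_a$ are independent in the exterior algebra of $L$, which has dimension $2^{\dim L}$.
\end{proof}

\section{The direct repair principle with $d=k+1$}\label{sec:principle}

From now on $n\ge k+h+1$, and $\beta=N/(h+1)$ is an integer. A failure pattern is an $h$-set $\cE=\{i_0<i_1<\dots<i_{h-1}\}$, and $u$ is the \textit{position} of $i_u$ in $\cE$. A helper set is a $(k+1)$-set $\cH$ disjoint from $\cE$.

\begin{Definition}\label{def:direct}
A \textbf{direct scheme} for $\cC$ consists of $\beta\times N$ matrices $R^\cE_{i,j}$, one for each failure pattern $\cE$, each $i\in\cE$ and each node $j\ne i$, such that the following hold for all $\cE$, all $i\in\cE$ and all helper sets $\cH$.
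\begin{itemize}
\item[(D1)] The vectors $R^\cE_{i,j}\bff_j$, $j\in\cH$, determine $R^\cE_{i,j}\bff_j$ for every $j\ne i$.
\item[(D2)] The same vectors, together with $R^\cE_{i',i}\bff_i$ for $i'\in\cE-i$, determine $\bff_i$.
\end{itemize}
The scheme is \textbf{positional} if $R^\cE_{i,j}$ depends only on $i$, $j$ and the position of $i$ in $\cE$.
\end{Definition}

Such a scheme is run as follows. New node $i$ downloads $R^\cE_{i,j}\bff_j$ from each helper $j$. By (D1) it can compute $R^\cE_{i,j}\bff_j$ for each $j\in\cE-i$, and it sends this vector to new node $j$. By (D2) every new node then recovers its content. The traffic is $h(k+1)\beta+h(h-1)\beta$, so \eqref{eq:cutset} holds with equality.

\begin{Remark}
Definition \ref{def:direct} abstracts the repair principle of \cite{Ye} and \cite[Sec.~III]{LCT}, where $R^\cE_{i,j}\bff_j$ is a list of sums of two stored symbols. We allow arbitrary matrices and an arbitrary linear MDS code. The pairing in \cite{Ye} is positional. The pairing in \cite{LCT} looks at the identities of the other failed nodes, so that scheme is direct but not positional.
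\end{Remark}

Let $S^\cE_{i,j}\subseteq V_j$ be the span of the $\beta$ coordinates of $R^\cE_{i,j}\bff_j$, and let
\[
W^\cE_i=\sum_{j\ne i}S^\cE_{i,j}.
\]
In these terms, (D1) and (D2) say that
\begin{equation}\label{eq:D}
W^\cE_i=\sum_{j\in\cH}S^\cE_{i,j},\qquad V_i\subseteq W^\cE_i+\sum_{i'\in\cE-i}S^\cE_{i',i}.
\end{equation}

\begin{Lemma}\label{lem:dim}
In a direct scheme, $\dim S^\cE_{i,j}=\beta$, $\dim W^\cE_i=(k+1)\beta$ and $\dim(W^\cE_i\cap V_i)=2\beta$. Moreover,
\begin{align}
V_i&=(W^\cE_i\cap V_i)\oplus\bigoplus_{i'\in\cE-i}S^\cE_{i',i},\label{eq:split1}\\
W^\cE_i&=(W^\cE_i\cap V_i)\oplus\bigoplus_{j\in T}S^\cE_{i,j}\qquad\text{for every $(k-1)$-set $T$ with $i\notin T$}.\label{eq:split2}
\end{align}
\end{Lemma}

\begin{proof}
We omit the superscript $\cE$. Since $S_{i',i}\subseteq V_i$, \eqref{eq:D} gives $V_i=(W_i\cap V_i)+\sum_{i'}S_{i',i}$. Hence $\dim(W_i\cap V_i)\ge N-(h-1)\beta=2\beta$.

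Take a helper set $\cH$ and two nodes $j_1,j_2\in\cH$, and let $T$ be the rest of $\cH$. The spaces $V_i$ and $V_j$, $j\in T$, are independent, so
\[
\sum_{j\in\cH}\dim S_{i,j}\ \ge\ \dim W_i\ \ge\ \dim(W_i\cap V_i)+\sum_{j\in T}\dim S_{i,j}.
\]
Therefore $2\beta\ge\dim S_{i,j_1}+\dim S_{i,j_2}\ge\dim(W_i\cap V_i)\ge2\beta$, and equality holds throughout. This gives the dimensions of $W_i\cap V_i$, of $S_{i,j}$ for all $j\notin\cE$, and of $W_i$. Counting dimensions in $V_i$ now gives \eqref{eq:split1} and $\dim S_{i',i}=\beta$ for all distinct $i,i'\in\cE$. Finally, the sum in \eqref{eq:split2} is direct by the MDS property, and it has the dimension of $W_i$.
\end{proof}

\begin{Lemma}\label{lem:proj}
Let $T$ be a $(k-1)$-set, let $p\notin T$, and let $\pi=\pi_T^p$.
\begin{enumerate}
\item If $i\in T$, then $\pi(W^\cE_i)=\pi(S^\cE_{i,j})=S^\cE_{i,p}$ for every $j\notin T$.
\item If $i\notin T$, then $\pi(W^\cE_i)=\pi(W^\cE_i\cap V_i)$.
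\end{enumerate}
\end{Lemma}

\begin{proof}
For 1), apply $\pi$ to \eqref{eq:split2} written for the set $(T-i)\cup\{j\}$. This gives $\pi(W^\cE_i)=\pi(S^\cE_{i,j})$, and the choice $j=p$ identifies this space. For 2), apply $\pi$ to \eqref{eq:split2} written for $T$.
\end{proof}

\section{Optimal cooperative repair scheme for Clifford MSR codes}\label{sec:code}

Let $1\le h<k$. Choose a prime power $q_0>n$ and work over $\F=\F_{q_0^2}$. Fix distinct nonzero elements $\lambda_0,\dots,\lambda_{n-1}\in\F_{q_0}$ and an element $\omega\in\F\setminus\F_{q_0}$. Put
\[
\mu=\lfloor (k-h)/2\rfloor+1,\qquad \beta=2^{\mu-1}=\dim\Lambda_0=\dim\Lambda_1 .
\]

\subsection{The code}

Let $\cT=[0,k]\setminus[1,h]$. List its $k-h+1$ elements as
\[
t_0=0,\quad t_1=k,\quad t_2=h+1,\quad t_3=h+2,\quad\dots,\quad t_{k-h}=k-1,
\]
where the list stops at $t_1$ if $k=h+1$. Put $\omega_0=1$ and $\omega_c=\omega$ for $c\ge1$. For $t\in\cT$ define maps $\Gamma_t$ and $\Delta_t$ on $\Lambda$ by
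\[
\Gamma_{t_{2c}}=X_c,\qquad \Gamma_{t_{2c+1}}=\omega_cY_c,\qquad
\Delta_{t_{2c}}=Y_c,\qquad \Delta_{t_{2c+1}}=\omega_c^{-1}X_c .
\]
By \eqref{eq:car}, for all $t,t'\in\cT$ and all scalars $z_t$,
\begin{align}
\Gamma_t\Delta_{t'}+\Delta_{t'}\Gamma_t&=\delta_{tt'}I,\label{eq:dual}\\
\Big(\sum_{t\in\cT}z_t\Gamma_t\Big)^2&=\Big(z_0z_k+\omega\sum_{c\ge1,\ 2c+1\le k-h}z_{t_{2c}}z_{t_{2c+1}}\Big)I .\label{eq:square}
\end{align}
For a polynomial $F$ of degree at most $k$ with coefficients in $\Lambda$, set
\[
D(F)=\sum_{t\in\cT}\Gamma_t\,[x^t]F .
\]
This plays the role of the Dirac operator.

\begin{Definition}\label{def:code}
A file of the \textbf{Clifford MSR code} is a tuple $(F_0,F_1,\dots,F_h)$ of polynomials of degree at most $k$, where $F_0$ has coefficients in $\Lambda_0$ and $F_1,\dots,F_h$ have coefficients in $\Lambda_1$, subject to
\begin{equation}\label{eq:checks}
D(F_0)=0,\qquad D(F_c)=[x^c]F_0\quad\text{for }c\in[1,h].
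\end{equation}
Node $j$ stores $\bff_j=(F_0(\lambda_j),\dots,F_h(\lambda_j))$, which consists of $N=(h+1)\beta$ symbols.
\end{Definition}

\begin{Lemma}\label{lem:mds}
The Clifford MSR code is an $(n,k)$ MDS code.
\end{Lemma}

\begin{proof}
The polynomials have $(k+1)N$ scalar coefficients, and \eqref{eq:checks} consists of $N$ scalar equations. So the files form a space of dimension at least $kN$, and it is enough to show that a file vanishing on a $k$-set $K$ of nodes is zero.

Let $z(x)=\prod_{j\in K}(x-\lambda_j)=\sum_t z_tx^t$. Such a file has $F_c=z(x)\mathbf a_c$ with constant vectors $\mathbf a_c$. Thus $D(F_c)=\Gamma\mathbf a_c$, where $\Gamma=\sum_{t\in\cT}z_t\Gamma_t$. All $z_t$ lie in $\F_{q_0}$, and $z_0z_k=\pm\prod_{j\in K}\lambda_j\ne0$. Since $1$ and $\omega$ are independent over $\F_{q_0}$, the scalar in \eqref{eq:square} is nonzero, and $\Gamma$ is invertible. The first equation of \eqref{eq:checks} gives $\mathbf a_0=0$, so $F_0=0$. The other equations then give $\mathbf a_c=0$ for all $c$.
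\end{proof}

\subsection{Repair scheme}

Write $\Delta(\lambda)=\sum_{t\in\cT}\lambda^t\Delta_t$. The \textit{repair polynomial} of node $i$ is
\begin{equation}\label{eq:P}
P_i(x)=\Delta(\lambda_i)F_0(x)+\sum_{c=1}^h\lambda_i^cF_c(x).
\end{equation}
It has degree at most $k$ and coefficients in $\Lambda_1$. Node $j$ can compute $P_i(\lambda_j)$ from $\bff_j$.

\begin{Lemma}\label{lem:key}
For every file and every node $i$, we have $D(P_i)=F_0(\lambda_i)$.
\end{Lemma}

\begin{proof}
By \eqref{eq:dual}, $\Gamma_t\Delta(\lambda_i)=\lambda_i^tI-\Delta(\lambda_i)\Gamma_t$ for $t\in\cT$. Using this and \eqref{eq:checks},
\[
D(P_i)=\sum_{t\in\cT}\lambda_i^t\,[x^t]F_0-\Delta(\lambda_i)D(F_0)+\sum_{c=1}^h\lambda_i^cD(F_c)
=\sum_{t\in\cT}\lambda_i^t\,[x^t]F_0+\sum_{c=1}^h\lambda_i^c\,[x^c]F_0 .
\]
The sets $\cT$ and $[1,h]$ partition $[0,k]$, so the right-hand side is $F_0(\lambda_i)$.
\end{proof}

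Now let the nodes in $\cE$ fail.

\textbf{Download phase:} New node $i\in\cE$ downloads the $\beta$ symbols $P_i(\lambda_j)$ from each of $k+1$ helpers $j$. It interpolates $P_i$ and obtains $F_0(\lambda_i)$ from Lemma \ref{lem:key}.

\textbf{Cooperative phase:} New node $i$ sends the $\beta$ symbols $P_i(\lambda_j)$ to each $j\in\cE-i$.

After the exchange, node $i$ knows $F_0(\lambda_i)$ and $P_{i'}(\lambda_i)$ for every $i'\in\cE$, including $i'=i$. By \eqref{eq:P} it therefore knows
\[
\sum_{c=1}^h\lambda_{i'}^cF_c(\lambda_i),\qquad i'\in\cE .
\]
The $h\times h$ matrix $(\lambda_{i'}^c)$ is invertible because the $\lambda_{i'}$ are distinct and nonzero. So node $i$ recovers $F_1(\lambda_i),\dots,F_h(\lambda_i)$, and with them all of $\bff_i$.

The scheme satisfies (D1) and (D2) with $R^\cE_{i,j}\bff_j=P_i(\lambda_j)$. Together with Lemma \ref{lem:mds}, this proves the following theorem.

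\begin{Theorem}\label{thm:code}
Let $1\le h<k$ and $n\ge k+h+1$, and let $q_0>n$ be a prime power. The Clifford MSR code over $\F_{q_0^2}$ is an $(n,k)$ MDS code with sub-packetization
\[
N=(h+1)2^{\lfloor (k-h)/2\rfloor}.
\]
Any $h$ of its nodes can be repaired cooperatively from any $k+1$ helpers with optimal bandwidth, by a positional scheme.
\end{Theorem}

\begin{Remark}
The repair matrix $R^\cE_{i,j}$ depends only on $i$. A helper therefore need not know which other nodes have failed, and different new nodes may use different helper sets. For $(n,k,h)=(14,10,3)$ we may take $q_0=16$, which gives $N=32$ over $\F_{256}$.
\end{Remark}

\begin{Remark}
For $h=1$ we obtain MSR codes with $d=k+1$ and $N=2^{\lceil k/2\rceil}$ for every $n$. The length-independent codes of \cite{DW,WangMa} have $N=\binom{k-1}{(k-1)/2}$ for odd $k$, which is $2^{k-o(k)}$. For $k=9$ and $k=11$ our values are $32$ and $64$, against $70$ and $252$ in \cite{WangMa}. Our value is also below the $2^{\lceil n/3\rceil}$ of \cite{WLHY} whenever $n>3\lceil k/2\rceil$.
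\end{Remark}

\begin{Example}
Let $k=5$ and $h=2$, so that $\beta=2$ and $N=6$. Use the bases $(\mathbf e_{00},\mathbf e_{11})$ of $\Lambda_0$ and $(\mathbf e_{10},\mathbf e_{01})$ of $\Lambda_1$. Write $F_0=(a,b)$ and $F_c=(g_c,g'_c)$ for $c=1,2$, with six scalar polynomials of degree at most $5$. With a further subscript marking a coefficient, \eqref{eq:checks} becomes
\[
a_0=\omega b_4,\qquad a_3=-b_5,\qquad a_c=g_{c,5}+\omega g'_{c,4},\qquad b_c=g'_{c,0}-g_{c,3}\qquad(c=1,2).
\]
A new node with evaluation point $\lambda$ downloads, from six helpers, the values of
\[
P=\lambda^5a-\lambda^3b+\lambda g_1+\lambda^2g_2,\qquad
P'=\omega^{-1}\lambda^4a+b+\lambda g'_1+\lambda^2g'_2 .
\]
Lemma \ref{lem:key} reads $a(\lambda)=[x^5]P+\omega[x^4]P'$ and $b(\lambda)=[x^0]P'-[x^3]P$. The two new nodes then exchange two symbols in each direction. The total traffic is $28$ symbols, as in \eqref{eq:cutset}. At the shortest length $n=8$, the codes of \cite{LCT} and \cite{ZLH} have $N=768$ and $N=48$.
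\end{Example}

\section{Lower bound for positional schemes}\label{sec:positional}

We first extract a family of subspaces from a positional scheme, and then bound the size of such a family.

\subsection{Reduction to subspaces}

\begin{Definition}\label{def:family}
A \textbf{cooperative family} of size $m$ in a space $U$ of dimension $3\beta$ consists of subspaces $H_i,G_i\subseteq U$ and invertible linear maps $\Phi_i,\Psi_i$ of $U$, for $i\in[1,m]$, with two properties.
\begin{itemize}
\item[(F1)] For $j\ne i$, both $\Phi_i$ and $\Psi_i$ map $H_j$ onto $H_j$ and $G_j$ onto $G_j$.
\item[(F2)] For $j<i$, $\ U=H_i\oplus\Phi_iH_i\oplus G_j=G_j\oplus\Psi_jG_j\oplus H_i$.
\end{itemize}
\end{Definition}

Comparing dimensions in (F2) shows that $\dim H_i=\dim G_j=\beta$ whenever $j<i$.

\begin{Lemma}\label{lem:reduce}
If $2\le h<k$ and $\cC$ has a positional scheme, then there is a cooperative family of size $k-h+1$ in a space of dimension $3\beta$.
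\end{Lemma}

\begin{proof}
Write $S_{i,u,j}$ and $W_{i,u}$ for $S^\cE_{i,j}$ and $W^\cE_i$ when $i$ has position $u$ in $\cE$. Let $K=[h,k+h)$, and split this $k$-set as
\[
K=[h,2h-2)\ \cup\ \mathcal I\ \cup\ \{o\},\qquad \mathcal I=[2h-2,k+h-1),\quad o=k+h-1 .
\]
Note that $|\mathcal I|=k-h+1\ge2$. For $l\in K$ put $\pi_l=\pi^0_{K-l}$. Inside $V_0$ define, for $i\in\mathcal I$,
\[
H_i=S_{i,h-1,0},\qquad G_i=S_{i,h-2,0},\qquad Z=\sum_{u\in[0,h-2)}S_{h+u,u,0},
\]
and
\[
\Phi_i=\pi_i\circ(\pi_o|_{V_{k+h}})^{-1},\qquad \Psi_i=\pi_i\circ(\pi_o|_{V_1})^{-1}.
\]
The maps $\Phi_i$ and $\Psi_i$ are automorphisms of $V_0$.

Let $l\in K\setminus\{i,o\}$ and $j\in\{1,k+h\}$. By Lemma \ref{lem:proj}, both $\pi_o$ and $\pi_i$ map $S_{l,u,j}$ onto $S_{l,u,0}$. Hence $\Phi_i$ and $\Psi_i$ preserve $Z$, and they preserve $H_l$ and $G_l$ for all $l\in\mathcal I-i$.

By the same lemma, $\pi_o$ maps $S_{i,h-1,k+h}$ onto $H_i$, so $\Phi_iH_i=\pi_i(S_{i,h-1,k+h})$. Node $i$ has position $h-1$ in the failure pattern $[1,h)\cup\{i\}$, for which $(K-i)\cup\{0,k+h\}$ is a helper set. Applying $\pi_i$ to the first relation in \eqref{eq:D} gives
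\begin{equation}\label{eq:high}
\pi_i(W_{i,h-1})=H_i+\Phi_iH_i .
\end{equation}
Similarly, $i$ has position $h-2$ in $[2,h)\cup\{i,k+h\}$, for which $(K-i)\cup\{0,1\}$ is a helper set. Hence
\begin{equation}\label{eq:low}
\pi_i(W_{i,h-2})=G_i+\Psi_iG_i .
\end{equation}
Both spaces have dimension $2\beta$ by Lemmas \ref{lem:dim} and \ref{lem:proj}, so both sums are direct.

Now let $j<i$ be in $\mathcal I$, and take $\cE=[h,2h-2)\cup\{j,i\}$. Apply the isomorphism $\pi_i:V_i\to V_0$ to \eqref{eq:split1} for node $i$, and the isomorphism $\pi_j:V_j\to V_0$ to \eqref{eq:split1} for node $j$. By Lemma \ref{lem:proj}, \eqref{eq:high} and \eqref{eq:low},
\[
V_0=H_i\oplus\Phi_iH_i\oplus G_j\oplus Z=G_j\oplus\Psi_jG_j\oplus H_i\oplus Z,\qquad \dim Z=(h-2)\beta .
\]
The subspaces and maps induced on $U=V_0/Z$ form the required family, after $\mathcal I$ is renumbered in increasing order.
\end{proof}

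\subsection{Counting invariant maps}

Fix a cooperative family of size $m\ge2$. For $t\in[1,m]$ let
\[
\mathcal A_t=\{B\in\Hom(U,U): BH_j\subseteq H_j\text{ and }BG_j\subseteq G_j\text{ for all }j\le t\},\qquad
\mathcal J_t=\{B\in\mathcal A_t: B\Phi_t\in\mathcal A_t\}.
\]
For $t\ge2$, (F1) shows that $\mathcal A_{t-1}$ contains both $\mathcal A_t$ and $\mathcal A_t\Phi_t$. These two spaces have the same dimension and intersect in $\mathcal J_t\Phi_t$. Hence
\begin{equation}\label{eq:rec}
2\dim\mathcal A_t\ \le\ \dim\mathcal A_{t-1}+\dim\mathcal J_t .
\end{equation}
The point of the argument is that $\mathcal J_t$ is exponentially small. The reason is that the single space $H_t\oplus\Phi_tH_t$ is a complement of all the $G_j$ with $j<t$ at once.

\begin{Lemma}\label{lem:overlap}
For $t\in[2,m]$, $\ \dim\mathcal J_t\le16\beta^2/2^t$.
\end{Lemma}

\begin{proof}
Let $B\in\mathcal J_t$. Then $B$ maps $H_t\oplus\Phi_tH_t$ into $H_t$, and it maps $G_j$ into $G_j$. By (F2),
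\begin{equation}\label{eq:image}
BU\subseteq H_t+G_j\qquad\text{for every }j<t .
\end{equation}
We bound separately the image and the kernel of the linear map that sends $B\in\mathcal J_t$ to the induced map $\bar B:U\to U/H_t$.

\textit{The image.} Put $I_0=U$ and $I_l=\bigcap_{j=1}^l(H_t+G_j)$ for $l\in[1,t)$. By (F1), $\Psi_l$ preserves $H_t$ and $I_{l-1}$, so $I_l+\Psi_lI_l\subseteq I_{l-1}$. By (F2),
\[
I_l\cap\Psi_lI_l\subseteq(H_t+G_l)\cap(H_t+\Psi_lG_l)=H_t .
\]
Therefore $\dim(I_l/H_t)\le\frac12\dim(I_{l-1}/H_t)$, and so $\dim(I_{t-1}/H_t)\le2\beta/2^{t-1}$. The map $\bar B$ vanishes on $H_t\oplus\Phi_tH_t$, which has codimension $\beta$, and by \eqref{eq:image} it takes values in $I_{t-1}/H_t$. Hence the maps $\bar B$ form a space of dimension at most $4\beta^2/2^t$.

\textit{The kernel.} If $\bar B=0$, then $BU\subseteq H_t$, and so $BG_j\subseteq G_j\cap H_t=0$ for all $j<t$. For $l\in[1,t)$ define
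\[
\mathcal X_l=\{B\in\Hom(U,H_t): BG_j=0\text{ and }BH_{j+1}\subseteq H_{j+1}\text{ for all }j\text{ with }l\le j\le t-2\}.
\]
The kernel lies in $\mathcal X_1$, and $\mathcal X_{t-1}=\Hom(U,H_t)$ has dimension $3\beta^2$. We claim that
\begin{equation}\label{eq:double}
\dim\mathcal X_{l+1}\ge2\dim\mathcal X_l\qquad\text{for }1\le l\le t-2 .
\end{equation}
The definition of $\mathcal X_{l+1}$ involves only the $G_j$ with $j\ge l+1$ and the $H_j$ with $j\ge l+2$, among them $H_t$. By (F1), $\mathcal X_{l+1}$ is closed under $B\mapsto\Phi_{l+1}B$ and under $B\mapsto B\Psi_l$. Let $\mathcal X'$ consist of the maps in $\mathcal X_l$ that vanish on $H_{l+1}$, and let $\mathcal X''$ be a complement of $\mathcal X'$ in $\mathcal X_l$. Consider the linear map
\[
\mathcal X_l\oplus\mathcal X'\oplus\mathcal X''\to\mathcal X_{l+1},\qquad (B,B',B'')\mapsto B+B'\Psi_l+\Phi_{l+1}B'' .
\]
Suppose that $B+B'\Psi_l+\Phi_{l+1}B''=0$. The maps $B$, $B'$ and $B''$ all vanish on $G_l$, so restricting to $G_l$ gives $B'\Psi_lG_l=0$. Thus $B'$ vanishes on $G_l\oplus\Psi_lG_l\oplus H_{l+1}=U$, that is, $B'=0$. Next, for $v\in H_{l+1}$ we have $Bv\in H_{l+1}$ and $\Phi_{l+1}B''v\in\Phi_{l+1}H_{l+1}$. These two subspaces intersect trivially by (F2), so $B''v=0$. Hence $B''\in\mathcal X'\cap\mathcal X''=0$, and then $B=0$. The map is therefore injective, which proves \eqref{eq:double}.

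It follows that $\dim\mathcal X_1\le3\beta^2/2^{t-2}=12\beta^2/2^t$. Adding the two bounds completes the proof.
\end{proof}

\begin{Theorem}\label{thm:positional}
Let $2\le h<k$ and $n\ge k+h+1$. If a linear $(n,k)$ MDS code over any field has a positional scheme, then
\[
N\ \ge\ \frac{(h+1)2^{(k-h)/2}}{\sqrt{4(k-h)+9}} .
\]
\end{Theorem}

\begin{proof}
Take the family of size $m=k-h+1$ given by Lemma \ref{lem:reduce}. Multiply \eqref{eq:rec} by $2^{t-1}$, sum over $t\in[2,m]$, and use Lemma \ref{lem:overlap} and $\dim\mathcal A_1\le9\beta^2$. This gives
\[
2^m\dim\mathcal A_m\ \le\ 2\dim\mathcal A_1+\sum_{t=2}^m2^{t-1}\dim\mathcal J_t\ \le\ (8m+10)\beta^2 .
\]
The space $\mathcal A_m$ contains the identity. Hence $\beta^2\ge2^{k-h}/(4(k-h)+9)$, and $N=(h+1)\beta$.
\end{proof}

\begin{Remark}
For fixed $h\ge2$ and fixed $n-k$, Theorem \ref{thm:positional} shows that the exponent $n/2$ of \cite{ZLH} cannot be lowered by a positional scheme, whatever code is used. The assumption $h\ge2$ is necessary, since a single failure can be repaired with $N=2^{\lceil n/3\rceil}$ \cite{WLHY}. At high rate, positional repair of two nodes thus needs exponentially larger sub-packetization than repair of one node.
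\end{Remark}

\section{Lower bound for long codes with arbitrary direct schemes}\label{sec:long}

In this section the matrices $R^\cE_{i,j}$ may depend on $\cE$ in any way. We show that a long code then contains a shorter code with a positional scheme. Assume that $2\le h<k$.

\subsection{Configurations}

Set aside a set $T_0$ of $k-h$ nodes. A \textit{configuration} is a tuple $(\cE_0,\dots,\cE_{h-1})$ of $h$-sets disjoint from $T_0$ such that $x_0<x_1<\dots<x_{h-1}$, where $x_v$ is the element of $\cE_v$ in position $v$. For $u\in[0,h)$, call the configuration \textit{$u$-good} if
\begin{equation}\label{eq:good}
\sum_{v\in[0,h)}W^{\cE_v}_{x_v}+V_T=\cC^*,\qquad\text{where }T=T_0\cup\{x_v:v\ne u\}.
\end{equation}
Here $|T|=k-1$. Applying $\pi_T^{x_u}$ and Lemma \ref{lem:proj} shows that \eqref{eq:good} is equivalent to
\begin{equation}\label{eq:good2}
V_{x_u}=\big(W^{\cE_u}_{x_u}\cap V_{x_u}\big)+\sum_{v\ne u}S^{\cE_v}_{x_v,x_u}.
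\end{equation}
So $u$-goodness says that $x_u$ can be repaired when each $x_v$ behaves as if the failure pattern were $\cE_v$. By \eqref{eq:split1}, every constant configuration $(\cE,\dots,\cE)$ is $u$-good for all $u$.

Two configurations have the same \textit{type} if an increasing bijection between the unions of their sets carries one to the other. A configuration involves at most $h^2$ nodes, so the number of types depends only on $h$. Put $M=2^{kN}+1$. Apply Ramsey's theorem \cite{GRS} once for each type and each $u$. If $n$ is large enough in terms of $k$, $h$ and $N$, we obtain a set $\Omega$ of $h^2+k+M+1$ nodes, disjoint from $T_0$, inside which $u$-goodness depends only on the type. From now on we speak of $u$-good types.

A \textit{slide} changes a type as follows. Picture the nodes as points on a line. Choose $v$ and an element $x\ne x_v$ of $\cE_v$. Move $x$ along the line without meeting another element of $\cE_v$, and stop at a point that belongs to none of the other sets. The sets $\cE_{v'}$ with $v'\ne v$ do not change, even if they contained the starting point.

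\begin{Lemma}\label{lem:slide}
A slide takes a $u$-good type to a $u$-good type.
\end{Lemma}

\begin{proof}
During a slide, the type changes only when $x$ reaches or leaves a point $y$ of one of the other sets. Such a point is not one of the fixed elements of $\cE_v$. Consider the three types in which $x$ is just below $y$, equal to $y$, or just above $y$. It suffices to show that if one of them is $u$-good, then both types with $x\ne y$ are $u$-good. By symmetry, we need only derive a contradiction from the assumption that the type $x<y$ is not $u$-good.

Place all points other than $x$ and $y$ in $\Omega$, in the right order, leaving free elements $z_0<z_1<\dots<z_M$ of $\Omega$ in the gap where $x$ and $y$ belong. Let $A_a$ be the space $W^{\cE_v}_{x_v}$ when $x=z_a$. Let $B_b$ be the sum of all the other terms on the left of \eqref{eq:good} when $y=z_b$. The first space does not depend on $y$. The second does not depend on $x$, because $x\ne x_v$. All $A_a$ have the same dimension by Lemma \ref{lem:dim}.

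By assumption, $A_a+B_b\ne\cC^*$ for $a<b$. If the type $x=y$ is $u$-good, then the pairs $(A_a,B_a)$, $a\in[0,M)$, satisfy the hypotheses of Lemma \ref{lem:skew}. Otherwise the type $x>y$ is $u$-good while the type $x=y$ is not, and the pairs $(A_{a+1},B_a)$, $a\in[0,M)$, satisfy those hypotheses. In both cases $M\le2^{kN}$, a contradiction.
\end{proof}

\subsection{Extracting a positional scheme}

\begin{Lemma}\label{lem:extract}
For all $2\le h<k$ and $N$ there is a number $n_1(k,h,N)$ with the following property. If $\cC$ has a direct scheme and $n\ge n_1(k,h,N)$, then the restriction of $\cC$ to some $k+h+1$ nodes has a positional scheme.
\end{Lemma}

\begin{proof}
Choose disjoint subsets of $\Omega$ that occur from left to right in the order
\[
L_0,\dots,L_{h-1},\ Q,\ L'_0,\dots,L'_{h-1},\qquad |L_v|=v,\quad |Q|=k+h+1,\quad |L'_v|=h-1-v .
\]
For $i\in Q$ put $\cE(i,v)=L_v\cup\{i\}\cup L'_v$. Node $i$ has position $v$ in this set. Define a positional scheme on $Q$ by letting a failed node $i$ in position $v$ use the matrices $R^{\cE(i,v)}_{i,j}$, $j\in Q-i$. Any $k+1$ nodes of $Q-i$ form a helper set for $\cE(i,v)$, so (D1) holds.

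Let $\cE=\{i_0<\dots<i_{h-1}\}\subseteq Q$. The configuration $(\cE(i_0,0),\dots,\cE(i_{h-1},h-1))$ is obtained from $(\cE,\dots,\cE)$ by slides. For each $v$, slide the elements of the $v$-th set that lie below $i_v$ to $L_v$, smallest first, and slide those above $i_v$ to $L'_v$, largest first. By Lemma \ref{lem:slide}, this configuration is $u$-good for every $u$. Now \eqref{eq:good2} is condition (D2) for node $i_u$.
\end{proof}

\begin{Theorem}\label{thm:long}
For all $2\le h<k$ there is a number $n_0(k,h)$ such that every linear $(n,k)$ MDS code with $n\ge n_0(k,h)$ that has a direct scheme, over any field, satisfies
\[
N\ \ge\ \frac{(h+1)2^{(k-h)/2}}{\sqrt{4(k-h)+9}} .
\]
\end{Theorem}

\begin{proof}
Only finitely many values of $N$ violate the inequality. Let $n_0(k,h)$ be at least $k+h+1$ and at least $n_1(k,h,N)$ for each of these values. A code that violated the inequality would, by Lemma \ref{lem:extract}, restrict to a $(k+h+1,k)$ MDS code with the same $N$ and a positional scheme. This contradicts Theorem \ref{thm:positional}.
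\end{proof}

\begin{Remark}
The number $n_0(k,h)$ comes from Ramsey's theorem and is very large. Theorem \ref{thm:long} is best read as a statement about families of codes whose sub-packetization does not grow with $n$. Among all such families with direct schemes, the Clifford MSR codes are optimal up to the factor $\sqrt{4(k-h)+9}$.
\end{Remark}

\section{Conclusion}\label{sec:conclusion}

For cooperative repair of $h$ nodes from $k+1$ helpers, we constructed explicit codes of every length with sub-packetization $(h+1)2^{\lfloor (k-h)/2\rfloor}$. For $2\le h<k$, Theorems \ref{thm:code}--\ref{thm:long} show that the least possible sub-packetization $N^*$ satisfies
\[
\frac{k-h}{2}-\frac12\log_2\big(4(k-h)+9\big)\ \le\ \log_2\frac{N^*}{h+1}\ \le\ \Big\lfloor\frac{k-h}{2}\Big\rfloor
\]
for positional schemes of every length, and for all direct schemes once the code is long enough.

Several questions remain open. We have not determined the optimal exponent for schemes that are not direct, or for short codes with direct schemes that are not positional. By our results, an exponential improvement must come from one of these two classes. For $h=1$ we do not know whether long codes can have an exponent below $k/2$. Finally, the doubling in \eqref{eq:rec} relies on $d=k+1$, and a matching pair of bounds for larger $d$ seems to need a further idea.

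\end{document}
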